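\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\cN}{\mathcal{N}}
\newcommand{\ccap}{\mathsf{cap}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{\textbf{A short proof of the capacity bound for dynamical storage systems}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the dynamical storage model of Elishco and Barg, in which nodes fail at random, the repair traffic of each node is limited only on average, and one group of nodes has a higher limit than the rest. Their main theorem gives a lower bound on the gain in capacity over the static model. We give a short proof of a stronger bound by stacking two explicit exact-repair codes. The proof uses only MDS codes and the law of large numbers. We also show that the standing assumption of the original theorem can be removed by letting the transmissions depend on future failures, which the definition of capacity permits.
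\end{abstract}

\section{Introduction}

A distributed storage system keeps an encoded file on $n$ nodes so that any $k$ of them suffice to read it, and it rebuilds a failed node from data sent by the surviving ones. The relation between the file size and the repair traffic was determined by Dimakis et al.~\cite{DGWWR}. Akhlaghi et al.~\cite{AKG} extended it to networks with two groups of helper nodes that send different amounts of data. Further heterogeneous models were studied in \cite{EEHP,PB}, and \cite{PB} includes a short proof of a cut-set bound that generalizes the one in \cite{AKG}. All these models limit the traffic in each individual repair.

Elishco and Barg \cite{EB} let the nodes fail at random and limited only the long-run average traffic of each node. Their main result is that the two-group network then stores a larger file than in the static case, with explicit estimates of the gain. To prove it, they represent the network as a random walk on permutations, invoke a mixing theorem for card shuffling, locate the minimum cut of each permutation by dynamic programming, and estimate its mean by pairing permutations. An adaptive rescaling of the transmissions then takes them from the mean cut to the capacity. We are not aware of another proof.

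In this note we replace these steps with a direct construction, based on the following exchange. Suppose that two low-bandwidth nodes share a block of data, which each of them sends when the other fails. Shortening the block by one symbol costs at most one symbol of the file, and it frees two symbols of traffic. Each freed symbol can maintain a new symbol of the file, shared with a high-bandwidth node. The resulting bound is stronger than those of \cite{EB}. It is attained by an explicit code with exact repair, whereas \cite{EB} assumes functional repair and leaves explicit codes open.

The building blocks are known. Our first code is the repair-by-transfer code of Rashmi et al.~\cite{RSKR} with unequal block sizes, a variation that appears in \cite{YSC,SCM}. Our second code is modeled on the symmetric message matrix of the product-matrix minimum-bandwidth code \cite{RSK}. Stacking codes on the same nodes is used in \cite{EEHP}, and \cite{PB} uses one layer for each gap between bandwidth values. Our contribution is the transfer of bandwidth from one layer to the other.

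In Section~\ref{sec:model} we recall the model and state the theorem of \cite{EB}. Section~\ref{sec:main} contains the complete proof. Section~\ref{sec:ext}, which that proof does not use, treats bandwidths outside the range assumed in \cite{EB}.

\section{Model Definition}\label{sec:model}

In this section we recall the fixed-cost dynamical network of \cite{EB} and the bounds obtained there.

\subsection{Node failures and network capacity}

The network $\cN$ has the node set $V=U\cup L$, where $U$ and $L$ are disjoint, $|U|=n_1\ge2$, $|L|=n_2\ge2$, and $n=n_1+n_2$. The bandwidth of a node $v$ is $\beta(v)=\beta_1$ if $v\in U$ and $\beta(v)=\beta_2$ if $v\in L$, where $\beta_1\ge\beta_2>0$. The storage space of a node is unlimited. The file must be recoverable from any $k$ nodes, where $n_1<k\le n$ (this number is also denoted by $k'$ in \cite{EB}). Put
\[
a=k-n_1,\qquad \delta=\beta_1-\beta_2 .
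\]

The nodes fail according to independent Poisson processes of equal rate. Hence the successive failed nodes $s_1,s_2,\dots$ are independent and uniform on $V$, which is all that we use. The node $s_j$ is rebuilt from $h_j(v)$ symbols sent by each node $v\ne s_j$, and we put $h_j(s_j)=0$.

\begin{definition}\label{def:cap}
For a given sequence $s=(s_1,s_2,\dots)$, the \textbf{capacity} $\ccap(\cN)$ is the supremum of the sizes of files that can be kept recoverable at all times using some weights $(h_j)_j$ such that
\begin{equation}\label{eq:budget}
\limsup_{l\to\infty}\frac1l\sum_{j=1}^l h_j(v)\le\beta(v)\qquad\text{for all }v\in V.
\end{equation}
\end{definition}

In the \emph{static protocol}, every helper $v$ always sends $\beta(v)$ symbols. A node does not help in its own repair, so its average traffic is $\frac{n-1}n\beta(v)$. Our schemes stay within this smaller amount.

As in \cite{EB}, amounts of data may be fractional, that is, the unit of data can be subdivided. For rational $\beta_1,\beta_2$ we scale so that all the block sizes below are integers, and we work over a large finite field. Other values follow by approximating $\beta_2$ and $\delta/\beta_2$ from below by rationals. We use the fact that for $r\le m$, over a field with at least $m$ elements, there is a systematic \emph{MDS code} (e.g., a Reed--Solomon code) that extends $r$ symbols to $m$ symbols, any $r$ of which determine the rest. To \emph{stack} two storage schemes is to run them on the same nodes with separate files. The file sizes add, and so do the transmissions.

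\subsection{The bounds of Elishco and Barg}

The worst-case minimum cut of the static protocol is \cite{AKG}\footnote{This is the value used in Example~3 and in the proof of Theorem~3 of \cite{EB}. The formula printed in \cite[Lemma~7]{EB} is smaller by $n_2\beta_2$, so our bounds hold for it as well. We take \eqref{eq:C} as the definition of $C$. Section~\ref{sec:deduce} exhibits a cut of this weight, so we do not rely on its minimality.}
\begin{equation}\label{eq:C}
C=P\beta_2+\binom{n_1}2\delta,\qquad\text{where }P=\binom n2-\binom{n-k}2 .
\end{equation}
Here $P$ is the number of pairs of nodes that meet a given set of $k$ nodes.

The results of \cite{EB} are proved under a standing assumption about the information flow graph of the static protocol. In this graph a source feeds the initial copies of the nodes. Each repair creates a new copy of the failed node, which receives an edge of weight $\beta(v)$ from the current copy of every other node $v$. For a set $D$ of $k$ nodes, let $C_t(D)$ be the minimum weight of a cut that separates their current copies at time $t$ from the source and all the replaced copies. Let $C_{\rm avg}$ be the time average of $\min_D C_t(D)$. The assumption, stated in \cite[Lemma~1]{EB} and imposed throughout that paper, is that $|C_t(D)-C_{\rm avg}|$ never exceeds the total bandwidth of any $n-k$ nodes. Since $n-k<n_2$, it reads
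\begin{equation}\label{eq:standing}
|C_t(D)-C_{\rm avg}|\le(n-k)\beta_2\qquad\text{for all failure times $t$ and all }D .
\end{equation}
The two estimates of \cite[Theorems 3 and 4]{EB} are as follows.

\begin{theorem}[Elishco and Barg]\label{thm:EB}
Assume \eqref{eq:standing} and let $0\le\varepsilon\le\frac{n_2\delta}{n(n_1-1)}$. Then almost surely
\begin{equation}\label{eq:EB}
\ccap(\cN)-C\ge\max\Big\{\binom{n_1}2\varepsilon,\ \frac\delta2\,\frac{an_1}n\Big(a+1+\frac{n_1-1}{n-1}(a-1)\Big)\Big\}.
\end{equation}
\end{theorem}

\section{The Capacity Bound}\label{sec:main}

In this section we prove a stronger bound under a weaker assumption, and then check that it contains Theorem~\ref{thm:EB}.

\subsection{A code to increase capacity}

\begin{theorem}\label{thm:main}
Suppose that
\begin{equation}\label{eq:cond}
an_1\delta\le n_2(n_2-1)\beta_2 .
\end{equation}
Then almost surely
\begin{equation}\label{eq:main}
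\ccap(\cN)\ge C+\tfrac12an_1\delta .
\end{equation}
The bound is achieved with exact repair, with transmissions that depend only on which node has just failed, and with average traffic $\frac{n-1}n\beta(v)$ from each node $v$.
\end{theorem}

We stack the codes given by the next two lemmas. The first one uses the bandwidth $\beta_2$ that all the nodes have.

\begin{lemma}\label{lem:base}
Let $0\le\gamma\le\beta_2$. There is an exact-repair code with file size at least $P\beta_2-\binom{n_2}2\gamma$ in which a helper sends $\beta_2-\gamma$ symbols if it and the failed node are both in $L$, and $\beta_2$ symbols otherwise.
\end{lemma}

\begin{IEEEproof}
Assign to each pair of nodes its own block of coordinates, of size $\beta_2-\gamma$ if the pair lies in $L$ and of size $\beta_2$ otherwise. Store each block on both nodes of its pair. A failed node gets each of its blocks back from the other holder. Any $k$ nodes hold $P$ distinct blocks, of which at most $\binom{n_2}2$ are short. Hence the least number $M$ of distinct coordinates held by $k$ nodes is at least $P\beta_2-\binom{n_2}2\gamma$. Fill the coordinates with an MDS encoding of a file of size $M$.
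\end{IEEEproof}

The second code uses the excess bandwidth $\delta$ of the nodes in $U$. Put $\eta=a\delta/n_2$.

\begin{lemma}\label{lem:excess}
There is an exact-repair code with file size $\binom{n_1}2\delta+an_1\delta$ in which a helper in $U$ always sends $\delta$ symbols, while a helper in $L$ sends $\eta$ symbols if the failed node is in $U$, and nothing otherwise.
\end{lemma}

\begin{IEEEproof}
Cut the file into blocks, one of size $\delta$ for each pair inside $U$ and one of size $\eta$ for each of the $n_1n_2$ pairs with one node in $U$ and one in $L$. Store each block on both nodes of its pair. A node $u\in U$ then holds a vector $x_u$ of $(n_1-1)\delta+n_2\eta=(k-1)\delta$ symbols. Extend $x_u$ to an MDS codeword of length $(n-1)\delta$, and divide the $(n-k)\delta=n_2(\delta-\eta)$ parity symbols equally among the nodes of $L$. The coordinates of this codeword are now partitioned among the $n-1$ nodes other than $u$, with exactly $\delta$ on each.

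Any $k$ nodes include $k-1$ nodes other than $u$, and so they determine $x_u$. This holds for every $u\in U$, so they determine the file. A failed node of $U$ gets each of its blocks back from the other holder. A failed node of $L$ needs only its $\delta$ coordinates of the codeword of each $u\in U$, which $u$ computes from $x_u$ and sends.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
Stack the two codes with
\[
\gamma=\frac{n_1\eta}{n_2-1}=\frac{an_1\delta}{n_2(n_2-1)},
\]
which is at most $\beta_2$ by \eqref{eq:cond}. The file size is at least
\[
\Big(P\beta_2-\frac12an_1\delta\Big)+\Big(\binom{n_1}2\delta+an_1\delta\Big)=C+\frac12an_1\delta .
\]
A node of $U$ sends $\beta_2+\delta=\beta_1$ symbols for the repair of any other node. A node of $L$ sends $\beta_2+\eta$ symbols for each of the $n_1$ nodes of $U$, and $\beta_2-\gamma$ symbols for each of the other $n_2-1$ nodes of $L$. Since $n_1\eta=(n_2-1)\gamma$, the amounts sent by any node $v$, summed over the possible failed nodes, total $(n-1)\beta(v)$. By the strong law of large numbers, almost surely every node occurs in $s$ with limiting frequency $1/n$. The average traffic of $v$ is then $\frac{n-1}n\beta(v)$, and \eqref{eq:budget} holds.
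\end{IEEEproof}

\subsection{Recovering the earlier bounds}\label{sec:deduce}

It remains to compare the conclusions and the assumptions of the two theorems. Cuts enter only because \eqref{eq:standing} is stated in terms of them.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:EB}]
The first term in \eqref{eq:EB} is at most $\frac{n_1n_2}{2n}\delta\le\frac12an_1\delta$. The second term is also at most $\frac12an_1\delta$, because $a+1+\frac{n_1-1}{n-1}(a-1)\le a+n_1\le n$. By Theorem~\ref{thm:main}, it suffices to derive \eqref{eq:cond} from \eqref{eq:standing}.

Almost surely, every ordering $y_1,\dots,y_n$ of $V$ occurs as a run of consecutive failures. Let $t$ be the time at which such a run ends, and let $D=\{y_1,\dots,y_k\}$. The current copy of $y_\ell$ receives edges from the current copies of $y_i$, $i<\ell$, and from replaced copies of $y_i$, $i>\ell$. Thus every edge entering $D$ from outside starts at a replaced copy and must be cut, and so
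\begin{equation}\label{eq:cut}
C_t(D)=\sum_{\ell=1}^k\sum_{i=\ell+1}^n\beta(y_i).
\end{equation}
If $U$ comes first in the ordering, this sum equals $C$. Moving the $a$ nodes of $D\cap L$ in front of $U$ changes $an_1$ terms from $\beta_2$ to $\beta_1$, which gives $C+an_1\delta$. By \eqref{eq:standing}, both values are within $(n-k)\beta_2$ of $C_{\rm avg}$. Therefore
\[
an_1\delta\le2(n-k)\beta_2\le2(n_2-1)\beta_2\le n_2(n_2-1)\beta_2 ,
\]
which is \eqref{eq:cond}.
\end{IEEEproof}

\begin{example}
The running example of \cite{EB} has $n_1=n_2=10$, $k=13$ and $\beta_1=2\beta_2$, so that $C=214\beta_2$ and \eqref{eq:cond} holds. The two terms in \eqref{eq:EB} are $2.25\beta_2$ and about $3.7\beta_2$, while the gain in Theorem~\ref{thm:main} is $15\beta_2$. For $\beta_2=30$, a node of $U$ always sends $60$ symbols. A node of $L$ sends $39$ symbols to repair a node of $U$ and $20$ symbols to repair a node of $L$.
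\end{example}

\section{Extensions: Arbitrary Bandwidths}\label{sec:ext}

In Definition~\ref{def:cap}, as in \cite{EB}, the weights are chosen for a given sequence $s$, so they may depend on future failures. The proof above makes no use of this freedom. With it, no assumption on $\beta_1/\beta_2$ is needed.

\begin{theorem}\label{thm:all}
For all $\beta_1\ge\beta_2>0$, the bound \eqref{eq:main}, and hence \eqref{eq:EB}, holds almost surely. It is achieved with average traffic at most $\frac{n-1}n\beta(v)$ from each node $v$.
\end{theorem}

We replace Lemma~\ref{lem:excess} with the next lemma. That advance knowledge of failures reduces repair traffic was observed, in a different model, by Luby \cite{Luby}. The rule used below resembles Belady's offline paging rule \cite{Belady}.

\begin{lemma}\label{lem:ahead}
For almost every $s$, a file of size $\frac12n_1(k-1)\delta$ can be maintained with no traffic from $L$ and with average traffic at most $\frac{n-1}n\delta$ from each node of $U$.
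\end{lemma}

\begin{IEEEproof}
Put $b=\delta/(n_1-1)$ and cut the file into parts of size $(k-1)b$, one for each pair $\{u,u'\}\subseteq U$. Fix a pair. Extend its part to an MDS codeword of length $nb$ and give $b$ coordinates to each node, so that any $k$ nodes recover the part.

Let $z_j$ be the member of the pair whose first appearance in $s_j,s_{j+1},\dots$ comes later; almost surely this is defined for all $j$. Then $z_j\ne s_j$. If $z_{j+1}\ne z_j$, then $s_j$ belongs to the pair, and so $s_j=z_{j+1}$. Initially, give the whole part to $z_1$. In the $j$th repair, $z_j$ sends the $b$ coordinates of $s_j$ if $z_{j+1}=z_j$, and it sends the whole part otherwise. By induction, $z_j$ holds the whole part at the $j$th failure, and every repair restores the lost coordinates.

Let $Y_j$ be the amount that $u$ sends for this pair in the $j$th repair. By symmetry and independence,
\[
\Pr(z_j=u)=\frac12,\qquad \Pr(z_j=u,\ z_{j+1}=u')=\Pr(s_j=u',\ z_{j+1}=u')=\frac1{2n}.
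\]
Hence $\E Y_j=\frac b2+\frac{(k-2)b}{2n}\le\frac{n-1}nb$, since $k\le n$. Now $Y_j=f(s_j,s_{j+1},\dots)$ for a fixed bounded measurable $f$, and $s$ is i.i.d. Birkhoff's ergodic theorem therefore gives $\frac1l\sum_{j\le l}Y_j\to\E Y_1$ almost surely. Summing over the $n_1-1$ pairs that contain $u$ proves the lemma.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:all}]
Stack the scheme of Lemma~\ref{lem:ahead} with the code of Lemma~\ref{lem:base} for $\gamma=0$, in which every node almost surely has average traffic $\frac{n-1}n\beta_2$. The file size is $P\beta_2+\frac12n_1(n_1-1+a)\delta=C+\frac12an_1\delta$.
\end{IEEEproof}

\begin{remark}
If the transmissions depend only on which node has just failed, some restriction on $\beta_1/\beta_2$ is necessary, even for \eqref{eq:EB}. Take $U=\{u,u'\}$ and $n_2=k=18$, and let $g(v,w)$ be the amount that $v$ sends to repair $w$. By \eqref{eq:budget}, $\sum_wg(v,w)\le20\beta(v)$. The file size $M$ is at most the weight of the cut in \eqref{eq:cut}, with $g(y_i,y_\ell)$ in place of $\beta(y_i)$. Adding these bounds for the orderings $(u,u',L)$, $(u',u,L)$ and $(L,u,u')$ counts each transmission from $U$ once, so $3M\le40\beta_1+O(\beta_2)$. As $\beta_2\to0$, however, the file size asserted by \eqref{eq:EB} exceeds $15\beta_1$.
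\end{remark}

\section{Concluding Remarks}

We have shown that the dynamical fixed-cost network stores at least $\frac12n_1(k-n_1)(\beta_1-\beta_2)$ more symbols than the static one, with no increase in the average traffic of any node. Throughout the range of parameters assumed in \cite{EB}, a fixed exact-repair code achieves this gain, and the randomness of the failures matters only through the frequency with which each node fails. We have not optimized the block sizes. We also do not determine the exact capacity, or the best gain achievable without knowledge of future failures when \eqref{eq:cond} does not hold.

\end{document}
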